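\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\mathsf{poles}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A Criterion of Near-Linear Dimension for Detecting\\ Bipartite Perfect Matchings in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} proved that bipartite matching is in NC, and Kopparty and Saraf~\cite{KS26} reduced the decision problem to the rank of a matrix of dimension $O(n^3)$. For every fixed $\eps>0$, we reduce it to the rank of one matrix of dimension $O(n^{2+\eps})$, and also to a constant number of nullspace computations in dimension $O(n^{1+\eps})$. This works in every characteristic, with entries of polynomial bit length. A second criterion, for graphs with $m$ edges, uses $\tilde O(n^2)$ nullspace computations in dimension $\tilde O(m)$ over a field with only $\tilde O(n^2)$ elements.
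\end{abstract}

\section{Introduction}

Lov\'asz~\cite{Lov79} showed that one can test a bipartite graph with $n$ vertices on each side for a perfect matching by computing the rank of an $n\times n$ matrix with random entries. Ranks and nullspace bases are computable in NC~\cite{Csa76,BGH82,Mul87}, so this is a randomized NC algorithm. Removing the randomness was open for decades. Fenner, Gurjar and Thierauf~\cite{FGT16} did so with quasi-polynomial work, by derandomizing the isolation method of~\cite{MVV87}.

The question was settled by Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26}. They replace each random entry by an explicit block coming from the subspace designs of~\cite{GK16}, and obtain matrices of dimension $O(n^5)$ and $O(n^4)$. Kopparty and Saraf~\cite{KS26} lowered the dimension to $O(n^3)$, over fields of characteristic larger than $3n^3$. This is the smallest dimension we are aware of. In another direction, Xiao~\cite{Xia26} carried the weighted algorithm of~\cite{CGGRT26} over to finite fields.

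Here we bring the dimension down to $O(n^{1+\eps})$, within a factor $n^\eps$ of the randomized algorithm. The idea is to enlarge the instance a little at a time. We describe an operation which multiplies the largest violation of Hall's condition by exactly $\ell$, and which then shrinks the instance again by a nullspace computation. After a constant number of repetitions, any violation is so large that it can be read off from the dimension of the instance.

\subsection{The Criterion}\label{sec:criterion}

Let $n\ge 2$. Fix an integer $g\ge1$, put $\tau=\lceil n^{1/g}\rceil$, and let $\ell\ge\tau$ be an integer. Let $\F$ be any field with at least $2n\ell$ elements, and choose distinct $\gamma_{c,k}\in\F$ for $(c,k)\in[2n]\times[\ell]$. We use the convention $0^0=1$.

Identify the triples $p=(i,c,k)\in[n]\times[2n]\times[\ell]$ with the integers $1,\ldots,2n^2\ell$. Let $q$ be the least prime larger than $2n^2\ell$, and define
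$$ w(p)=\sum_{a=1}^{4g}(p^a \bmod q)\cdot(4gq)^{a-1}. $$

A \emph{system} over a field $K\supseteq\F$ is a matrix $Y$ over $K$ together with a positive integer $b$, its \emph{budget}. The rows of $Y$ are indexed by pairs $(i,c)\in[n]\times[d]$, for some $d\le 2n$. The rows with a given $i$ form \emph{block} $i$.

One \emph{round} turns such a system into a system over $K(t)$, where $t$ is a new indeterminate. For $i\in[n]$, $r\ge0$, a column $j$ of $Y$, and $k\in[\ell]$, let
\begin{equation}\label{eq:round}
\widehat Y_{(i,r),(j,k)}=\sum_{c\in[d]}\gamma_{c,k}^{\,r}\cdot t^{w(i,c,k)}\cdot Y_{(i,c),j}.
\end{equation}
Let $H$ consist of the rows of $\widehat Y$ with $0\le r<\ell b-\tau$, and let $H'$ consist of the rows with $\ell b-\tau\le r<\ell b+\tau$. Let $B$ be a matrix whose columns are a basis of $\{z: Hz=0\}$. The new system is $Y'=H'B$, with $2\tau$ rows in each block and with budget $\tau$. We call $H$ the \emph{test matrix} of the round. (A matrix with no rows counts as having full row rank.)

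\begin{theorem}\label{thm:main}
Let $M\in\{0,1\}^{n\times n}$ be the bipartite adjacency matrix of a graph $G$. Let $Y_0$ be the system over $\F$, with budget $1$, whose block $i$ is the diagonal matrix $\mathrm{diag}(M_{i1},\ldots,M_{in})$. Starting from $Y_0$, perform $R$ rounds, where $\ell^R>\tau n$.

Then $G$ has a perfect matching if and only if all $R$ test matrices have full row rank.
\end{theorem}

Two choices of parameters are of interest. For $R=1$ and $\ell=\tau n+1$ there is a single test matrix, of size $n(\ell-\tau)\times n\ell$, with entries $M_{ij}\cdot\gamma_{j,k}^{\,r}\,t^{w(i,j,k)}$. As in~\cite{KS26}, it is obtained by multiplying each entry of $M$ by a block that does not depend on $G$. For $R=g+2$ and $\ell=\tau$, if we stop at the first test that fails, then no test matrix has more than $\tau^2n$ rows or columns.

\begin{corollary}\label{cor:main}
Fix $\eps>0$. Detecting a perfect matching in $G$ reduces in NC to each of the following.
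\begin{enumerate}[(a)]
\item One rank computation in dimension $O(n^{2+\eps})$. Each entry of the matrix takes $O(\log n)$ field operations to construct.
\item A sequence of $O(1/\eps)$ nullspace computations and matrix multiplications in dimension $O(n^{1+\eps})$, together with $\tilde O(n^{2+\eps})$ further field operations.
\end{enumerate}
The field can be $\Q$, or a finite field of any fixed characteristic. All field elements involved have polynomially many bits.
\end{corollary}

The appendix contains the operation counts, and explains how to replace the indeterminates by numbers.

The exponent in the bit length grows as $\eps$ decreases. So Corollary~\ref{cor:main} improves the dimension and the number of field operations, but not the number of bit operations. Our second criterion, proved in Section~\ref{sec:small}, uses entries with $O(\log n)$ bits.

\begin{theorem}\label{thm:small}
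Suppose $G$ has $m\ge n$ edges. Detecting a perfect matching in $G$ reduces in NC to $O(n^2\log n)$ independent computations over a field of characteristic $2$ with $O(n^2\log n)$ elements. Each consists of $O(\log n)$ nullspace computations and matrix multiplications in dimension $O(m\log n)$, and $\tilde O(m^2)$ further field operations.
\end{theorem}

If general-purpose linear algebra in dimension $N$ is charged $N^\beta$ operations, the total cost is $\tilde O(n^2m^\beta)$ bit operations, against $\tilde O(n^{3\beta})$ for the matrix of~\cite{KS26}. For every $\beta>2$ this is a polynomial saving at all densities. For sparse graphs the exponent drops from $3\beta$ to $\beta+2$.

We do not know how to obtain near-linear dimension over small fields for dense graphs. Nor do we know whether a single explicit $n\times n$ matrix $(M_{ij}x_{ij})$, with entries $x_{ij}$ of polynomial bit length that do not depend on $G$, can suffice.

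\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries: Valuations and Short Cycles}

We expand elements $f\in K(t)$ as Laurent series in $t$. We write $[t^a]f$ for the coefficient of $t^a$, and $v(f)$ for the least $a$ with $[t^a]f\ne0$. We set $v(0)=\infty$. For a vector or a polynomial over $K(t)$, we apply $[t^a]$ to each entry or coefficient, and define $v$ in the same way.

We need one property of the weights $w$. Integers with this property are classical (see~\cite{BC62}), and our formula is the usual construction from power sums.

\begin{lemma}\label{lem:weights}
If $p_1,\ldots,p_s$ are distinct and $1\le s\le 4g$, then $\pm w(p_1)\pm\cdots\pm w(p_s)\neq0$ for every choice of signs.
\end{lemma}
\begin{proof}
The sum equals $\sum_a \sigma_a(4gq)^{a-1}$, where $\sigma_a=\sum_{e}\pm(p_e^a\bmod q)$. Since $|\sigma_a|<4gq$, it vanishes only if every $\sigma_a$ does. In that case $\sum_e\pm p_e^a\equiv0\pmod q$ for $a=1,\ldots,s$. The $p_e$ are distinct and nonzero modulo $q$, so this contradicts the invertibility of a Vandermonde matrix.
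\end{proof}

Let $Y$ be a system over $K$ with $D$ columns. We view row $(i,r)$ of $\widehat Y$ as a linear form $\mu_{i,r}$ on tuples $z=(z_1,\ldots,z_\ell)$ of vectors in $K(t)^D$:
$$ \mu_{i,r}(z)=\sum_{c,k}\gamma_{c,k}^{\,r}\; t^{w(i,c,k)}\,(Yz_k)_{i,c}. $$
Say that block $i$ is \emph{active} for $z$ if $(Yz_k)_{i,c}\ne0$ for some $c$ and $k$. For a subspace $V\subseteq K^D$, let $V^{(\ell)}$ be the space of tuples $z$ with every $z_k$ in the $K(t)$-span of $V$. Its dimension over $K(t)$ is $\ell\dim V$.

The next lemma is the heart of the argument. It says that equations $\mu_{i,r}=0$ cannot be redundant if they have a solution with $\tau$ equations to spare in every block.

\begin{lemma}\label{lem:key}
Let $V\subseteq K^D$ be a subspace, let $T\subseteq[n]$, and let $h_i\ge0$ be an integer for each $i\in T$. Suppose there is $z\in V^{(\ell)}$ such that every $i\in T$ is active for $z$, and
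$$\mu_{i,r}(z)=0\qquad\text{for all } i\in T,\ 0\le r<h_i+\tau.$$
Then the forms $\mu_{i,r}$ with $i\in T$ and $0\le r<h_i$ are linearly independent on $V^{(\ell)}$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{i\in T}\sum_{r<h_i}a_{i,r}\mu_{i,r}$ vanishes on $V^{(\ell)}$, with $a_{i,r}\in K(t)$ not all zero. Let $A_i(X)=\sum_r a_{i,r}X^r$. For a triple $p=(i,c,k)\in T\times[d]\times[\ell]$, put
$$ x_p=(Yz_k)_{i,c},\qquad u_p=t^{w(p)}A_i(\gamma_{c,k}). $$
The dependency implies that $\sum_{i,c}u_{(i,c,k)}(Yy)_{i,c}=0$ for every $k$ and every $y\in V$. As $V$ is defined over $K$, we may take $y=[t^a]z_k$. As $Y$ has entries in $K$, we may then extract the coefficient of any $t^{a'}$. This gives
\begin{equation}\label{eq:orth}
\sum_{i\in T,\,c\in[d]}\ [t^{a'}]u_{(i,c,k)}\cdot[t^a]x_{(i,c,k)}=0\qquad\text{for all } k\in[\ell] \text{ and } a,a'\in\mathbb Z.
\end{equation}

For $i\in T$, let $\pi_i$ be the minimum of $v(x_p)+w(p)$ over the triples $p$ in block $i$. It is finite because $i$ is active. Let $\rho_i=v(A_i)$, and let $\theta=\min_{i\in T}(\pi_i+\rho_i)$, which is also finite. For $p$ in block $i$ we have
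\begin{equation}\label{eq:val}
v(x_p)\ge\pi_i-w(p),\qquad v(u_p)\ge\rho_i+w(p),
\end{equation}
and so $v(x_p)+v(u_p)\ge\theta$. Call $p$ \emph{critical} if $v(x_p)+v(u_p)=\theta$. Equivalently, $\pi_i+\rho_i=\theta$ and both inequalities in~\eqref{eq:val} are equalities. We make two observations.

\begin{itemize}
\item \emph{A block $i$ with $\pi_i+\rho_i=\theta$ contains at least $\tau+2$ critical triples.} For $p=(i,c,k)$, let $\bar x_p=[t^{\pi_i-w(p)}]x_p$. These elements are not all zero. Taking the coefficient of $t^{\pi_i}$ in $\mu_{i,r}(z)=0$ gives $\sum_{c,k}\gamma_{c,k}^{\,r}\bar x_{(i,c,k)}=0$ for $r<h_i+\tau$. Since the $\gamma_{c,k}$ are distinct, at least $h_i+\tau+1$ of the $\bar x_p$ are nonzero. For these triples the first inequality in~\eqref{eq:val} is an equality. The second is an equality unless $\gamma_{c,k}$ is a root of $[t^{\rho_i}]A_i$, which is a nonzero polynomial of degree at most $h_i-1$.

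\item \emph{For every critical $p$ there is another critical $p'$ with $v(x_{p'})=v(x_p)$.} Apply~\eqref{eq:orth} with the index $k$ of $p$, with $a=v(x_p)$ and with $a'=v(u_p)$. The term of $p$ is nonzero, so the term of some $p'\ne p$ is nonzero as well. Then $v(x_{p'})\le a$ and $v(u_{p'})\le a'$. Since $a+a'=\theta$, both are equalities.
\end{itemize}

Form a bipartite multigraph with one edge for each critical triple $p=(i,c,k)$, joining the block $i$ to the integer $v(x_p)$, and with no isolated vertices. By the two observations, its block vertices have degree at least $\tau+2$, and its integer vertices have degree at least $2$.

From any block vertex there are at least $(\tau+1)^g>n$ walks of length $2g$ that never use the same edge twice in a row. Two of them end at the same block. Their union is not a forest, so it contains a cycle with at most $4g$ edges (possibly two parallel edges). An edge $p$ joining block $i$ to the integer $a$ has $w(p)=\pi_i-a$. Hence the alternating sum of $w$ around the cycle is zero, contradicting Lemma~\ref{lem:weights}.
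\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Rows of $M$ correspond to left vertices and columns to right vertices. For a set $J$ of right vertices, $N(J)$ denotes its set of neighbours. We first extend the deficiency in Hall's theorem to arbitrary systems.

\begin{definition}
Let $Y$ be a system over $K$ with $D$ columns and budget $b$. For $S\subseteq[n]$, let
$$\Lambda_Y(S)=\{y\in K^D : (Yy)_{i,c}=0 \text{ for all } i\notin S \text{ and all } c\}.$$
The \emph{deficiency} of $Y$ is $\delta(Y)=\max_{S\subseteq[n]}\big(\dim\Lambda_Y(S)-b|S|\big)$.
\end{definition}

The space $\Lambda_{Y_0}(S)$ consists of the vectors supported on the right vertices all of whose neighbours lie in $S$. Hence $\delta(Y_0)=\max_J(|J|-|N(J)|)$. By Hall's theorem, $\delta(Y_0)=0$ if $G$ has a perfect matching, and $\delta(Y_0)\ge1$ otherwise.

\begin{lemma}\label{lem:amplify}
If a round turns $Y$ into $Y'$, then $\delta(Y')=\ell\cdot\delta(Y)$.
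\end{lemma}
\begin{proof}
Fix $S\subseteq[n]$, and set $h_i=\ell b-\tau$ for $i\in S$ and $h_i=\ell b$ for $i\notin S$. The matrix $B$ identifies $\Lambda_{Y'}(S)$ with the space $Z$ of all tuples $z$ satisfying
$$ \mu_{i,r}(z)=0\quad\text{for } i\in S,\ r<h_i,\qquad\text{and}\qquad \mu_{i,r}(z)=0\quad\text{for } i\notin S,\ r<h_i+\tau. $$

On $\Lambda_Y(S)^{(\ell)}$ the equations with $i\notin S$ hold automatically. Therefore
$$\dim Z-\tau|S|\ \ge\ \ell\dim\Lambda_Y(S)-(\ell b-\tau)|S|-\tau|S|\ =\ \ell\big(\dim\Lambda_Y(S)-b|S|\big).$$
Maximizing over $S$ gives $\delta(Y')\ge\ell\,\delta(Y)$.

For the other inequality, call $T\subseteq[n]$ \emph{good} if the forms $\mu_{i,r}$ with $i\in T$ and $r<h_i$ are linearly independent on $\Lambda_Y(T)^{(\ell)}$. The empty set is good. Let $T$ be a maximal good set. Let $Z_0\subseteq Z$ be the subspace cut out by the $\tau|S\setminus T|$ further equations
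$$\mu_{i,r}(z)=0\qquad\text{for } i\in S\setminus T,\ h_i\le r<h_i+\tau.$$

We claim that $Z_0\subseteq\Lambda_Y(T)^{(\ell)}$. Take $z\in Z_0$, and let $T'$ be the set of blocks outside $T$ that are active for $z$. Then $z\in\Lambda_Y(T\cup T')^{(\ell)}$, and $\mu_{i,r}(z)=0$ for $i\in T'$ and $r<h_i+\tau$. By Lemma~\ref{lem:key}, the forms $\mu_{i,r}$ with $i\in T'$ and $r<h_i$ are independent on $\Lambda_Y(T\cup T')^{(\ell)}$. They all vanish on the subspace $\Lambda_Y(T)^{(\ell)}$, on which the forms belonging to $T$ are independent. So the two families are jointly independent, and $T\cup T'$ is good. By maximality $T'$ is empty, which proves the claim.

The vectors in $Z_0$ satisfy the $\sum_{i\in T}h_i$ independent equations belonging to $T$. Thus
$$ \dim Z_0\ \le\ \ell\dim\Lambda_Y(T)-\ell b|T|+\tau|S\cap T|\ \le\ \ell\,\delta(Y)+\tau|S\cap T|. $$
It follows that $\dim Z\le\dim Z_0+\tau|S\setminus T|\le\ell\,\delta(Y)+\tau|S|$. Since $S$ was arbitrary, $\delta(Y')\le\ell\,\delta(Y)$.
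\end{proof}

Let $H_s$ be the test matrix of round $s$. Let $Y_s$ be the system after $s$ rounds, with $D_s$ columns and budget $b_s$. Then $D_s=\ell D_{s-1}-\rank H_s$, and $H_s$ has $(\ell b_{s-1}-\tau)n$ rows. So
$$ D_s-b_sn=\ell\,(D_{s-1}-b_{s-1}n)+\big(\text{number of rows of } H_s-\rank H_s\big). $$
Since $D_0=b_0n$, we get $D_R\ge\tau n$, with equality if and only if all the test matrices have full row rank.

\paragraph{No perfect matching $\Rightarrow$ some test fails:}
Here $\delta(Y_0)\ge1$. By Lemma~\ref{lem:amplify},
$$D_R\ge\delta(Y_R)\ge\ell^R>\tau n,$$
so some test matrix does not have full row rank.

\paragraph{Some test fails $\Rightarrow$ no perfect matching:}
Here $D_R>\tau n$. Taking $S=[n]$ in the definition of deficiency, and using Lemma~\ref{lem:amplify}, we get
$$\ell^R\,\delta(Y_0)=\delta(Y_R)\ge D_R-\tau n>0.$$
So $G$ violates Hall's condition. This completes the proof of Theorem~\ref{thm:main}. \qed

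\subsection{Relationship to the proofs in~\cite{CGGRT26} and~\cite{KS26}}

\begin{itemize}
\item From~\cite{CGGRT26,KS26} we take the plan of replacing entries by rectangular blocks, so that a violation of Hall's condition forces a rank defect by counting dimensions. Lemma~\ref{lem:key} replaces their Wronskian argument. Weights with nonzero alternating sums on short cycles, combined with a girth argument, were the main tool of~\cite{FGT16}. There one has to handle cycles of every length. Here the $\tau$ spare equations force high degrees, so cycles of constant length suffice.

\item The earlier criteria enlarge the instance once. We can iterate because Lemma~\ref{lem:amplify} holds for all systems, and not only for those coming from graphs. Alternating between amplifying a gap and reducing the size is a familiar pattern, for instance from~\cite{Din07}.

\item Some change of method is needed to go below $n^3$. The proof in~\cite{KS26} uses only the zero pattern of $M$. It therefore remains valid when the nonzero entries of $M$ are arbitrary elements of the algebraic closure of the field containing the blocks. The next proposition shows that their dimension is optimal, up to a constant factor, among criteria with this feature. Our proof uses the fact that $M$ does not involve $t$.
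\end{itemize}

In the proposition, the condition $na>(n-1)a'$ is the dimension count that handles graphs without a perfect matching. The proposition is not used elsewhere.

\begin{proposition}
Let $K$ be algebraically closed, and let $\Gamma_{ij}\in K^{a\times a'}$ for $i,j\in[n]$, where $na>(n-1)a'$. Suppose that the block matrix $(M_{ij}\Gamma_{ij})$ has full row rank for every $M\in K^{n\times n}$ whose support contains a perfect matching. Then $a'>n(n-1)$, and hence $a>(n-1)^2$.
\end{proposition}
\begin{proof}
We have $a'>n(a'-a)$, so it suffices to show that $a'-a\ge n-1$. Suppose not. After padding the blocks with zero columns, we may assume $a'=a+n-2$.

Let $\mathcal E$ be the direct sum of the $n$ tautological line bundles on $(\mathbb P^{a-1})^n$. Let $\mathcal X$ be the $n$-fold fibre product of the bundle of lines in $\mathcal E$. A point of $\mathcal X$ consists of nonzero row vectors $P_1,\ldots,P_n\in K^a$ and, for each $j$, a nonzero vector $(M_{1j}P_1,\ldots,M_{nj}P_n)$, each taken up to scaling. We have $\dim\mathcal X=na'$.

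The equation $\sum_iM_{ij}P_i\Gamma_{ij}=0$ is the vanishing of $a'$ sections of the $j$th bundle $\mathcal O(1)$. By the definition of Segre classes and the Whitney formula~\cite[Sections 3.1--3.2]{Ful98}, the class $c_1(\mathcal O(1))^{a'}$ pushes forward to the part $\sigma$ of degree $a-1$ of $\prod_i(1-x_i)^{-1}$, where the $x_i$ are the hyperplane classes. So the intersection number of all $na'$ divisor classes is the coefficient of $\prod_ix_i^{a-1}$ in $\sigma^n$. This is positive, so the sections have a common zero. We obtain nonzero $P_1,\ldots,P_n$, and a matrix $M$ with no zero column, such that $(P_i)_i$ is in the left nullspace of $(M_{ij}\Gamma_{ij})$.

By hypothesis, the support of $M$ has no perfect matching. Take a minimal set of columns violating Hall's condition; it has at least two elements. Deleting one of them leaves a nonempty set $J$ that can be perfectly matched with $I=N(J)$. Let $M'$ agree with $M$ on $I\times J$, be a permutation matrix on $([n]\setminus I)\times([n]\setminus J)$, and be zero elsewhere. The support of $M'$ has a perfect matching. But $(P_i)_{i\in I}$, extended by zeros, is in the left nullspace of $(M'_{ij}\Gamma_{ij})$, a contradiction.
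\end{proof}

\section{A criterion over small fields}\label{sec:small}

We now prove Theorem~\ref{thm:small}. We define a large matrix $\mathcal H(t)$, of low degree in $t$, whose nullity has a wide gap between the two cases. The gap lets us substitute values for $t$ from a small field. A self-similarity then lets us test the nullity without writing the matrix down.

Let $\nu=2^h$ be the least power of two with $\nu\ge4n$, and let $L=2^{h+U}$ be the least power of two with $L\ge4m$. Then $0\le U=O(\log n)$. Put $\Delta=2\nu(U+1)$. In this section, $\F$ is the smallest field of characteristic $2$ with more than $2n\Delta$ elements, so $|\F|=O(n^2\log n)$.

Each edge $e$ of $G$ gets \emph{copies} $f=(e,u)$ for $0\le u\le U$. Write $i(f)$ and $j(f)$ for the left and right endpoints of $e$. There are $m'=m(U+1)<|\F|$ copies in all, and we give them distinct points $\alpha_f\in\F$. Define
$$ \psi_f(X)=\sum_{s=0}^{h+U}\frac{c_{f,s}}{(X-\alpha_f)^{2^s}},\qquad\text{where}\qquad
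c_{(e,u),s}=\begin{cases}t^{\,2\nu u+2^{s-u}}&\text{if } u\le s\le u+h,\\ 0&\text{otherwise.}\end{cases} $$
Write $\Res_\alpha$ for the coefficient of $(X-\alpha)^{-1}$ in the Laurent expansion at $\alpha$. Consider the following linear equations in unknown polynomials $A_1(X),\ldots,A_n(X)$ of degree less than $L$:
\begin{equation}\label{eq:hankel}
\sum_{f:\,i(f)=i}\Res_{\alpha_f}\big(\psi_f\cdot A_{j(f)}\cdot X^r\big)=0\qquad\text{for all } i\in[n],\ 0\le r<L.
\end{equation}
Let $\mathcal H(t)$ be their $nL\times nL$ matrix. Its entries lie in $\F[t]$ and have degree at most $\Delta$.

We use a known fact about Hankel determinants (see~\cite{Bac04,Cig18}); the proof is the one in~\cite{Cig18}.

\begin{lemma}\label{lem:powers}
For $a,b\ge0$, let $C_{ab}=1$ if $a+b+1$ is a power of two, and $C_{ab}=0$ otherwise. Then $\det(C_{ab})_{0\le a,b<k}=\pm1$ for every $k\ge0$.
\end{lemma}
\begin{proof}
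We show by induction that exactly one permutation contributes. This is clear for $k\le1$. Otherwise let $2^{r-1}<k\le2^r$. A row $a\ge2^{r-1}$ has its only nonzero entry in column $2^r-1-a$, and the same holds with rows and columns exchanged. So a contributing permutation must reverse the interval $[2^r-k,k-1]$. What remains is the matrix of order $2^r-k<k$.
\end{proof}

\begin{lemma}\label{lem:nullity}
If $G$ has a perfect matching, then $\mathcal H(t)$ has nullity at most $L/2$ over $\F(t)$.
\end{lemma}
\begin{proof}
Let $d_j$ be the degree of the right vertex $j$. The conditions
\begin{equation}\label{eq:deg}
\deg A_j<L-L/\nu-d_j\qquad(j\in[n])
\end{equation}
define a subspace of codimension $nL/\nu+m\le L/2$. So it suffices to show that~\eqref{eq:hankel} has no nonzero solution satisfying~\eqref{eq:deg}. Suppose it has one, and let $J=\{j:A_j\ne0\}$. We consider only edges and copies whose right endpoint is in $J$.

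For a copy $f$ with $j(f)=j$, let $k_f$ be the multiplicity of $\alpha_f$ as a root of the nonzero polynomial $[t^{v(A_j)}]A_j\in\F[X]$. Let $\Phi_f$ be the principal part of $\psi_fA_j$ at $\alpha_f$. For an edge $e$, put $k_e=\sum_uk_{(e,u)}$ and $\Phi_e=\sum_u\Phi_{(e,u)}$.

For a nonzero sum of principal parts $\Phi$, let $v(\Phi)$ be the least valuation of a coefficient in its partial fraction expansion. Let $\bar\Phi\in\F(X)$ be obtained by applying $[t^{v(\Phi)}]$ to these coefficients, and let $\pol(\Phi)$ be the degree of the denominator of $\bar\Phi$. If $\Phi$ is a sum of terms with disjoint sets of poles, then only the terms of least valuation contribute to $\bar\Phi$, and $\pol(\Phi)$ is the sum of their values of $\pol$.

\emph{One copy.} Let $f=(e,u)$ and $j=j(f)$. Clearly $v(\Phi_f)\ge v(A_j)+2\nu u$. We claim that if $k_f<\nu2^u$, then
\begin{equation}\label{eq:copy}
\Phi_f\ne0,\qquad v(\Phi_f)<v(A_j)+2\nu(u+1),\qquad \pol(\Phi_f)\le k_f+2^u.
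\end{equation}
To see this, scale so that $v(A_j)=0$. Put $\xi=(X-\alpha_f)^{2^u}$, and write $A_j=\sum_aP_a\xi^a$ with $\deg P_a<2^u$. Then $v(P_a)\ge0$ for all $a$, with equality for $a=\kappa:=\lfloor k_f/2^u\rfloor<\nu$. Multiplying out gives
$$ \Phi_f=\sum_{0\le b<\nu}Q_b\,\xi^{-b-1},\qquad Q_b=t^{\,2\nu u+b+1}\sum_{0\le a<\nu}C_{ab}\,t^aP_a. $$
Let $\sigma=\min_{a<\nu}v(t^aP_a)$, so that $\sigma\le\kappa$. The vector $\big([t^\sigma](t^aP_a)\big)_{a<\nu}$ is nonzero and is supported on $a\le\kappa$. By Lemma~\ref{lem:powers} with $k=\kappa+1$, some $b_0\le\kappa$ has
$$v(Q_{b_0})=2\nu u+b_0+1+\sigma<2\nu(u+1).$$
Every $b>\kappa$ has $v(Q_b)\ge2\nu u+b+1+\sigma>v(Q_{b_0})$. So the pole of $\bar\Phi_f$ has order at most $(\kappa+1)2^u\le k_f+2^u$. This proves~\eqref{eq:copy}.

\emph{One edge.} Let $u^*$ be the least $u$ with $k_{(e,u)}<\nu2^u$. It exists because $k_{(e,U)}<L$. By~\eqref{eq:copy}, $\Phi_e\ne0$, and the copies with $u>u^*$ do not contribute to $\bar\Phi_e$. A copy with $u<u^*$ has a pole of order at most $\nu2^u\le k_{(e,u)}$. Summing the last inequality over $u<u^*$ also gives $\nu(2^{u^*}-1)\le k_e$. Hence
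$$ \pol(\Phi_e)\le k_e+2^{u^*}\le(1+1/\nu)\,k_e+1. $$
The sum of $k_e$ over the edges at a right vertex $j\in J$ is at most $\deg A_j$. Using~\eqref{eq:deg}, we get
\begin{equation}\label{eq:upper}
\sum_e\pol(\Phi_e)\le\sum_{j\in J}\big(\deg A_j+L/\nu+d_j\big)<L|J|.
\end{equation}

\emph{One left vertex.} Let $i\in N(J)$, and let $\Phi$ be the sum of $\Phi_e$ over the edges at $i$. It is nonzero, because the terms are nonzero and have disjoint sets of poles. By~\eqref{eq:hankel}, the residues of $\Phi\cdot X^r$ at the points $\alpha_f$ sum to zero for each $r<L$. These are $\F$-linear conditions on the partial fraction coefficients, so $\bar\Phi$ satisfies them too. They say that the coefficients of $X^{-1},\ldots,X^{-L}$ in the expansion of $\bar\Phi$ at infinity vanish. Since $\bar\Phi\ne0$, its denominator has degree larger than $L$.

Summing over $i\in N(J)$ gives $\sum_e\pol(\Phi_e)\ge L|N(J)|$. With~\eqref{eq:upper} this yields $|N(J)|<|J|$, which is impossible when $G$ has a perfect matching.
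\end{proof}

\begin{lemma}\label{lem:special}
$G$ has a perfect matching if and only if $\mathcal H(t_0)$ has nullity less than $L$ for some $t_0\in\F$.
\end{lemma}
\begin{proof}
If $G$ has no perfect matching, take $J$ with $|N(J)|<|J|$. Tuples $(A_j)$ supported on $J$ have $L|J|$ free coefficients and are subject to only $L|N(J)|$ equations. So the nullity is at least $L$ for every $t_0$.

If $G$ has a perfect matching, Lemma~\ref{lem:nullity} gives a square submatrix of $\mathcal H(t)$ of order $nL-L/2$ whose determinant is a nonzero polynomial, of degree at most $nL\Delta$. If $\mathcal H(t_0)$ has nullity at least $L$, this submatrix has nullity at least $L/2$ at $t_0$, and so $(t-t_0)^{L/2}$ divides its determinant. This happens for at most $2n\Delta<|\F|$ values of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We treat all $t_0\in\F$ in parallel. Fix one, and substitute $t=t_0$. By Lemma~\ref{lem:special}, we must decide whether $\mathcal H(t_0)$ has nullity less than $L$.

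For $0\le s\le h+U$, define
$$\alpha_{f,s}=\alpha_f^{2^s},\qquad \psi_{f,s}(X)=\sum_{r=s}^{h+U}c_{f,r}\,(X-\alpha_{f,s})^{-2^{r-s}}.$$
Let $W_s$ be the space of pairs $(A,y)$, where $A=(A_1,\ldots,A_n)$ consists of polynomials over $\F$ of degree less than $L/2^s$ and $y\in\F^{m'}$, such that
\begin{equation}\label{eq:Ws}
\sum_{f:\,i(f)=i}\Big(\Res_{\alpha_{f,s}}\big(\psi_{f,s}\,A_{j(f)}\,P\big)+y_f\,P(\alpha_{f,s})\Big)=0
\end{equation}
for all $i\in[n]$ and all polynomials $P$ of degree less than $L/2^s$. On $W_s$ we have the linear forms $y_f$ and $x_f=A_{j(f)}(\alpha_{f,s})$. The nullspace of $\mathcal H(t_0)$ is the subspace of $W_0$ on which all the $y_f$ vanish.

We store only the values of these $2m'$ forms on a basis of $W_s$. For $s=h+U$ the $A_j$ are constants, and we get these values by solving $n$ equations in $n+m'$ unknowns.

To pass from $s+1$ to $s$, we use two identities that hold in characteristic $2$:
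$$ \psi_{f,s}(X)=\frac{c_{f,s}}{X-\alpha_{f,s}}+\psi_{f,s+1}(X^2),\qquad
\Res_\alpha\big(\phi_0(X^2)+X\phi_1(X^2)\big)=\Res_{\alpha^2}(\phi_1). $$
Both follow from $X^2-\alpha^2=(X-\alpha)^2$. For the second, note that a rational function of $X^2$ expands in even powers of $X-\alpha$.

Write $A(X)=A^0(X^2)+XA^1(X^2)$ and $\tilde y_f=y_f+c_{f,s}x_f$. By the two identities, the equations~\eqref{eq:Ws} for $P=P_0(X^2)$ say that $z^1=(A^1,\tilde y)$ lies in $W_{s+1}$. The equations for $P=XP_1(X^2)$ say that $z^0=(A^0,(\alpha_{f,s}\tilde y_f)_f)$ lies in $W_{s+1}$. This gives an isomorphism
\begin{equation}\label{eq:fold}
W_s\ \cong\ \big\{(z^0,z^1)\in W_{s+1}^2\ :\ y_f(z^0)=\alpha_{f,s}\,y_f(z^1)\text{ for all } f\big\},
\end{equation}
under which the forms on $W_s$ become
$$ x_f=x_f(z^0)+\alpha_{f,s}\,x_f(z^1),\qquad y_f=y_f(z^1)+c_{f,s}\,x_f. $$
So one nullspace computation and one matrix multiplication take us from the data for $W_{s+1}$ to the data for $W_s$.

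It remains to bound the dimensions. By~\eqref{eq:fold}, $\dim W_s-m'\ge2(\dim W_{s+1}-m')$. Also, the nullity of $\mathcal H(t_0)$ is at least $\dim W_0-m'$. So if we ever find $\dim W_s\ge m'+L$, the nullity is at least $L$, and we stop. Otherwise we reach $W_0$ after $h+U=O(\log n)$ steps, and one more nullspace computation gives the nullity. Every matrix used has dimension $O(m'+L)=O(m\log n)$, and takes $\tilde O(m^2)$ operations to assemble.
\end{proof}

\appendix
\section{The matrices underlying Corollary~\ref{cor:main}}

Take $g=\lceil5/\eps\rceil$, so that $\tau=O(n^{\eps/5})$. For part (a) let $R=1$ and $\ell=\tau n+1$. For part (b) let $R=g+2$ and $\ell=\tau$. In both cases $R$ is constant, $\ell^R>\tau n$, and $\ell^R$ is polynomial in $n$. All weights are less than $W=(4gq)^{4g}=n^{O(g)}$.

\paragraph{Sizes and operations.}
Each product $\gamma_{c,k}^{\,r}\,t^{w(i,c,k)}$ takes $O(\log n)$ multiplications, by repeated squaring. In the first round, each entry of~\eqref{eq:round} is zero or one such product. The matrix in part (a) has dimension at most $n\ell=O(\tau n^2)$.

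In part (b) we stop at the first failed test. Until then, every $Y_s$ with $s\ge1$ has size $2\tau n\times\tau n$. So $H$ and $H'$ have dimension $O(\tau^2n)$, and each of their entries is a sum of at most $2\tau$ nonzero terms. They can be built with $\tilde O(\tau^5n^2)=\tilde O(n^{2+\eps})$ operations, in parallel over the entries.

\paragraph{Replacing the indeterminates by numbers.}
Let $t_s$ be the indeterminate of round $s$. The rounds make sense for any values of $t_1,\ldots,t_R$, and all tests pass exactly when $D_R=\tau n$. So it suffices to find values that leave $D_R$ unchanged.

We express $D_R$ as the nullity of a single polynomial matrix. Let $\tilde Y_0=Y_0$. Let $\tilde H_s$ and $\tilde Y_s$ be the matrices $H$ and $H'$ that~\eqref{eq:round} produces from $\tilde Y_{s-1}$ with budget $b_{s-1}$; that is, we omit the multiplication by $B$. Let $\mathcal A_0$ be the matrix with $n$ columns and no rows, and let
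$$ \mathcal A_s=\begin{pmatrix}I_\ell\otimes\mathcal A_{s-1}\\ \tilde H_s\end{pmatrix}. $$
Formula~\eqref{eq:round} commutes with restricting all $\ell$ vectors $z_k$ to a common subspace. By induction, therefore, $Y_s$ is the restriction of $\tilde Y_s$ to the nullspace of $\mathcal A_s$, written in some basis. In particular $D_R$ is the nullity of $\mathcal A_R$, whatever the values of the $t_s$.

The matrix $\mathcal A_R$ has $n\ell^R$ columns, and its entries have degree less than $W$ in each $t_s$. So its minors have degree less than $E=n\ell^RW$ in each $t_s$. The substitution $t_s=t^{E^{s-1}}$ turns every nonzero minor into a nonzero polynomial in $\F[t]$ of degree less than $E^R$, and $E^R$ is polynomial in $n$. We need a value of $t$ that is not a root of any of these polynomials.

\begin{itemize}
\item In a fixed positive characteristic, take $\F$ of polynomial size, and let $t$ generate an extension of $\F$ whose degree is polynomial in $n$ and at least $E^R$.

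\item Over $\Q$, take the $\gamma_{c,k}$ to be $1,\ldots,2n\ell$. The entries of $\mathcal A_R$ are then integer polynomials. Each round multiplies the largest sum of absolute values of the coefficients of an entry by at most $2n(2n\ell)^{\ell\tau+\tau}$. So the coefficients of all minors are less than $2^{n^C}$ in absolute value, for a constant $C$ depending only on $\eps$. A nonzero integer root of a nonzero integer polynomial divides its lowest nonzero coefficient. Hence $t=2^{n^C}$ works.
\end{itemize}

In both cases the chosen values do not depend on $G$. Over $\Q$, each round increases the bit length by at most a polynomial factor, if we take the nullspace basis given by Cramer's rule and clear its common denominator. There are constantly many rounds, so all entries have polynomially many bits and the whole computation is in NC.

\end{document}
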